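\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{tmnl}{Main Theorem}
\newtheorem*{conl}{Corollary}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\J}{\overline{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{A reduced compactified jacobian comes from a planar curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the compactified jacobian of an integral curve is reduced, then every singularity is either planar or obtained from planar singularities by pinching a Cartier divisor to a point. The converse holds up to embedded components, and it holds outright for space curves. This settles D'Souza's reducedness question for every space curve, and it classifies all curves whose compactified jacobian is reduced of the expected dimension.
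\end{abstract}
\maketitle

We prove a structure theorem for integral curves $X$ whose compactified jacobian $\J(X)$ is reduced. D'Souza asked whether $\J(X)$ is irreducible and whether it is reduced \cite[page~423]{dsouza}. Irreducibility is understood for every curve, but the corresponding results on reducedness leave a large gap:
\begin{description}
\item[(1)] When $X$ has only planar singularities, $\J(X)$ is an integral local complete intersection (Altman--Iarrobino--Kleiman \cite[Theorem~(9)]{aik}).
\item[(2)] For every other curve, $\J(X)$ is reducible (Rego \cite{rego}, Kleiman--Kleppe \cite{kk}).
\item[(3)] For certain monomial space curves, the simplest having local ring $k[[t^3,t^7,t^8]]$, the scheme $\J(X)$ is nonreduced (Kass \cite{kass}).
\end{description}
Which non-planar curves have a reduced compactified jacobian? We show that they all arise from one construction.

Call a singularity with local ring $(R,\m)$ \emph{pinched planar} if $\m=sS$ for some $s\in\m$ and some finite birational extension $S\supset R$ whose local rings are planar. Thus $R=k+sS$ is obtained by collapsing the Cartier divisor $s=0$ to a point. The degree $n$ of this divisor is both the multiplicity and the embedding dimension of $R$, and $S$ is the blow-up of $\m$. Conversely, a singularity whose multiplicity equals its embedding dimension and whose blow-up is planar is pinched planar.

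\begin{tmnl}
Let $X$ be an integral projective curve over an algebraically closed field of any characteristic.
\begin{enumerate}
\item[(a)] If $\J(X)$ is reduced, then every singularity of $X$ is planar or pinched planar.
\item[(b)] If every singularity is planar or pinched planar, then $\J(X)$ is generically reduced. If moreover the non-planar singularities have multiplicity $3$, then $\J(X)$ is reduced and Cohen--Macaulay.
\end{enumerate}
\end{tmnl}

The two parts are Theorems~\ref{Thm: Necessary} and~\ref{Thm: Converse} below. Together they give the following classification.

\begin{conl}
For a curve $X$ of arithmetic genus $g$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\J(X)$ is reduced of dimension $g$;
\item[(ii)] every singularity is planar or is a triple point with planar blow-up.
\end{enumerate}
If $X\subset\bbP^3$, or more generally if each singularity has embedding dimension at most $3$ or Cohen--Macaulay type at most $2$, then these conditions hold if and only if $\J(X)$ is reduced.
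\end{conl}

For example, the only non-planar monomial space singularities compatible with reducedness are $k[[t^3,t^{c+3},t^{2c+3}]]$ with $c\ge1$ prime to $3$. One case of D'Souza's question is not decided here: whether pinched planar singularities of multiplicity at least $4$ produce embedded components.

The idea behind (a) is to find infinitesimal motions of a subsheaf of the dualizing sheaf that no honest family can perform. A first such motion shows that $R$ must be almost Gorenstein, so that $\m$ is a dualizing module for $S=\m:\m$. Most of the work goes into proving that $S$ is Gorenstein when $R$ is not planar. A dimension count confines the subsheaves that can move off the singularity to finitely many small Grassmannians, while a trilinear form produces more first-order motions than these can hold. This argument misses one class of singularities. We deform those to a model singularity and exhibit a nilpotent on the model by hand.

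Several ingredients come from earlier work. Grassmannians of submodules were used to prove reducibility in \cite{kk,kass12}, and the Quot scheme of the dualizing sheaf was used to detect nilpotents in \cite{kass}. The hypothesis on $z$ in Lemma~\ref{Lemma: Trace} is the defining condition for a Burch submodule \cite{dkt,dk}. Almost Gorenstein rings are due to Barucci--Fr\"oberg \cite{bf}, and their relation to $\m:\m$ is studied in \cite{gmp,ds}. The proof of (b) uses presentation schemes as in \cite{ak90} and polynomial matrices as in \cite{beauville}. Hilbert schemes of points on seminormal curves, the simplest pinched planar curves, are described in \cite{rs}.

\subsubsection*{Conventions}
The ground field $k$ is algebraically closed. A \emph{curve} is an integral projective $k$-scheme of dimension $1$. A point is \emph{planar} if its embedding dimension is at most $2$. We write $\J(X)$ for the moduli scheme of rank $1$, torsion-free sheaves of a fixed degree; up to isomorphism it does not depend on the degree. It is projective, also for flat projective families of curves \cite[Theorem~8.1]{ak}. The Quot scheme $X^{[d]}$ parameterizes subsheaves $M\subset\omega_X$ of colength $d$, and the \emph{cosupport} of $M$ is the support of $\omega_X/M$. For $d\gg0$ the Abel map $X^{[d]}\to\J(X)$ is a $\bbP^{d-g}$-bundle \cite[Theorem~8.4]{ak}.

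Throughout, $o\in X$ is a singular point with local ring $(R,\m)$, normalization $\Rt$, dualizing module $\omega$, and type $\tau=\dim\omega/\m\omega$. We identify a submodule of $\omega$ of finite colength with a subsheaf of $\omega_X$ cosupported at $o$. Colons are taken in the total ring of fractions. The operation $M\mapsto\omega:M$ is an involution on fractional ideals that reverses inclusions and preserves relative lengths.

\section{Two Reductions}

\begin{lm}\label{Lemma: Local}
The scheme $\J(X)$ is reduced (resp.\ Cohen--Macaulay) if and only if, for every singular point $o$ and every $d$, the scheme $X^{[d]}$ is so at all points cosupported at $o$. The condition at $o$ depends only on $\widehat R$, and it holds when $o$ is planar.
\end{lm}
\begin{proof}
An infinitesimal deformation of a finite length quotient splits according to its support. So a completed local ring of $X^{[d]}$ is a completed tensor product with one factor for each point of the cosupport. Each factor is a completed local ring of the Quot scheme at a subsheaf cosupported at that point, and it depends only on the completed data there. Smooth points contribute power series rings. Both properties hold for a product exactly when they hold for the factors, and both are insensitive to completion and to smooth surjections. Now use the Abel map. For the last claim, normalize the other singularities and apply result (1).
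\end{proof}

In particular, when studying $o$ we may assume that it is the only singularity.

Next we show that reducedness survives certain deformations of $X$. Let $Y\to X$ be finite, birational, and an isomorphism away from $o$. Let $C$ be the completed semilocal ring of $Y$ over $o$, and set $\Lambda=k[[b]]$. For a fractional ideal $P$ of $C$, call a $\Lambda$-submodule of $P[[b]]$ \emph{admissible} if the quotient is free of finite rank and the submodule contains $\delta P[[b]]$ for some $\delta\in C[[b]]$ whose constant term is a nonzerodivisor. Such a $\delta$ cuts out a subscheme of $Y_\Lambda$ that is finite and flat over $\Lambda$. So if $P$ is the completion of a sheaf on $Y$, an admissible submodule defines a $\Lambda$-flat subsheaf of the pullback to $Y_\Lambda$, compatibly with base change.

Suppose $\m_b\subset C[[b]]$ is admissible, is closed under multiplication, and reduces to $\widehat\m$ modulo $b$. Pinching $Y_\Lambda$ according to the subring $\Lambda+\m_b$ \cite{ferrand} gives a flat projective family of curves with special fiber $X$. Write $X_\eta$ for the geometric generic fiber.

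\begin{lm}\label{Lemma: Deform}
Suppose that for every fractional ideal $M$ of $\widehat R$ there are admissible $\calN'\subset\calN\subset(CM)[[b]]$ with $\m_b\calN\subset\calN'$ whose reductions modulo $b$ satisfy $N'\subset M\subset N$. If $\J(X)$ is reduced, then so is $\J(X_\eta)$.
\end{lm}
\begin{proof}
We show that the relative compactified jacobian $\mathcal J$ is flat. Lift $M/N'$ to a direct summand of $\calN/\calN'$. Its preimage in $\calN$ is an admissible $(\Lambda+\m_b)$-module. Hence every closed point of $\J(X)$ extends to a $\Lambda$-point of $\mathcal J$.

Let $Z\subset\mathcal J$ be the closure of the generic fiber, with its reduced structure. It is flat, and its special fiber contains every point of the reduced scheme $\J(X)$, so equals $\J(X)$. The ideal $\mathcal I$ of $Z$ therefore satisfies $\mathcal I/b\mathcal I=0$, and $\mathcal I=0$ by Nakayama's lemma and properness. In a proper flat family, having geometrically reduced fibers is an open condition \cite[12.2.4]{ega}.
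\end{proof}

\begin{rmk}\label{Remark: Move}
If $\widehat\m$ is an ideal of $C$ and $\phi\in C:\widehat\m$, then the lemma applies to $\m_b=(1+b\phi)\widehat\m[[b]]$. Indeed, take $\calN=(CM)[[b]]$ and $\calN'=(1+b\phi)(\m M)[[b]]$. The quotient is flat because multiplication by $1+b\phi$ is injective modulo $b$.
\end{rmk}

\section{Two Sources of Nilpotents}

\begin{lm}\label{Lemma: Trace}
Let $M\subset\omega$ have colength $d$, and suppose that all points of $X^{[d]}$ near $M$ are cosupported at $o$. If some $z\in\omega$ satisfies $\m z\subset M$ and $\m z\not\subset\m M$, then $X^{[d]}$ is nonreduced at $M$.
\end{lm}
\begin{proof}
Choose $f\in\m$ and a functional $\psi\colon M/\m M\to k$ with $\psi(fz)=1$. The trace of $f$ on the universal quotient is a function that vanishes at all points near $M$. Consider the tangent vector $u\mapsto\psi(u)z$ in $\Hom_R(M,\omega/M)$. The corresponding quotient over $k[\epsilon]$ is an extension of the constant module $\omega/(M+kz)\otimes k[\epsilon]$ by $k[\epsilon]z$, and there $fz=-\epsilon z$. So the trace is $-\epsilon\ne0$.
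\end{proof}

Since $k$ is infinite, $\omega\Rt$ is generated by an element of $\omega$. We may therefore arrange that $R\subset\omega\subset\Rt$.

\begin{lm}\label{Lemma: AG}
Suppose $\J(X)$ is reduced, and set $S=\m:\m$. Then $\m\omega=\m$; that is, $R$ is almost Gorenstein. Moreover $\omega$ has colength $1$ in $S$, the ideal $\m=\omega:S$ is a dualizing module for $S$, and $\dim S/\m=\tau+1$.
\end{lm}
\begin{proof}
The submodule $M=R+\m\omega$ generates $\omega\Rt$. Generating $\omega_X\calO_{\widetilde X}$ on the normalization is an open condition, so all nearby subsheaves are cosupported at $o$. Lemma~\ref{Lemma: Trace} gives $\m\omega=\m M=\m+\m^2\omega$, and so $\m\omega=\m$. Then $\omega:\m=\omega:\m\omega=R:\m=S$, the last equality because $R$ is singular. The remaining claims follow by duality.
\end{proof}

The second source is the model singularity: an elliptic $\nu$-fold point, possibly joined transversally to further branches. Let $O_1=k[[t]]^\nu$, with idempotents $e_1,\dots,e_\nu$, and set
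\[
V=\Big\{v\in k^\nu:\sum v_i=0\Big\},\qquad \m_1=tV+t^2O_1 .
\]

\begin{lm}\label{Lemma: Elliptic}
Suppose $\nu\ge4$ and $\widehat R=k+(\m_1\times\m_2)$, where $\m_2$ is the maximal ideal of another curve germ or is absent. Then $\J(X)$ is nonreduced.
\end{lm}
\begin{proof}
Let $\alpha=te_1\in\widehat\m:\widehat\m$. The condition that a subsheaf be $\alpha$-stable at $o$ is closed. We construct a point $M\in X^{[d]}$ such that all nearby points satisfy this condition but some infinitesimal deformation does not.

Choose distinct $a_1,\dots,a_4\in k$, and let $U\subset k^4\subset k^\nu$ consist of the vectors $(l(a_1),\dots,l(a_4))$ with $l$ a polynomial of degree at most $1$. A nonzero element of $U$ has at most one vanishing coordinate among the first four. Set
\[
M_1=\big(U+tk[[t]]^4\big)\times k[[t]]^{\nu-4}.
\]
Let $M$ be $M_1\times\m_2$, multiplied by a nonzerodivisor that carries $t^{-1}O_1\times\m_2$ into $\widehat\omega$.

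\emph{Nearby points.} Let $Y\to X$ be the partial normalization with completed rings $k+tO_1$ at a point $p$ and $k+\m_2$ at the other point over $o$, if there is one. Suppose $M'\in X^{[d]}$ is not $\alpha$-stable, and set $N=\calO_YM'$. After scaling, $\widehat N_p=U'+tO_1$ with $1\in U'\subset k^\nu$. If $U'\ne k$, then $VU'=k^\nu$, so $\alpha\widehat M'\subset\m_1\widehat N_p\subset\widehat M'$. This is excluded, so $N$ is free at $p$.

Replacing $\widehat N_p$ by $tO_1\widehat N_p$ and by $\m_1\widehat N_p$ gives sheaves $N\supset P\supset N'$, each of colength $1$ in the preceding one. Here $\widehat P_p$ is an $O_1$-module, and $\mathcal I_2N'\subset M'\subset N$, where $\mathcal I_2$ is the ideal of the other point over $o$ (or $\calO_Y$ if there is none). These are closed conditions on subsheaves of $\calO_Y\omega_X$ of bounded colength. So if $M$ were a limit of such $M'$, there would be a lattice $P_1=\prod t^{c_i}k[[t]]$ such that $P_1\cap M_1$ has colength at most $1$ in both $P_1$ and $M_1$. This is impossible. If two of $c_1,\dots,c_4$ are nonpositive, then $P_1$ contains a coordinate plane meeting $M_1$ trivially. Otherwise $U\cap P_1=0$.

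\emph{The deformation.} The pairing $\sum_{i\le4} y_iu_i/\prod_{j\ne i}(a_i-a_j)$ identifies $k^4/U$ with $U^*$, and it sends $e_i$ to a nonzero multiple of $u\mapsto u_i$. So a nonzero alternating form on $U$ gives a nonzero map $\lambda\colon U\to k^4/U$ with $\lambda(u)\in ke_i$ whenever $u_i=0$. For each $i\le4$ we can thus choose $f_i\in U^*$ and $z_i\in k^4$ with
\[
\lambda(u)\equiv f_i(u)e_i-u_iz_i \pmod U .
\]
Let $E=k\oplus U\oplus(k^4/U)^*\oplus k\epsilon$, and write $[u]\in E$ for the element given by $u\in U$. Make $E$ a local algebra by setting $[u]\zeta=\zeta[u]=-\zeta(\lambda(u))\epsilon$ for $\zeta\in(k^4/U)^*$, all other products among the last three summands being zero. Let $\xi\in k^4\otimes(k^4/U)^*\subset k^4\otimes E$ lift the identity tensor of $k^4/U$. Then $[u]\xi\equiv-\epsilon\lambda(u)$ modulo $\epsilon U$.

Set $L=t^2k[[t]]^4\times tk[[t]]^{\nu-4}$, and let $M_E\subset t^{-1}O_1\otimes E$ be the $E$-span of $L$ and the elements
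\begin{gather*}
\tilde u=u+\epsilon\sum_{i\le4}f_i(u)t^{-1}e_i+[u]\sum_{j>4}t^{-1}e_j\quad(u\in U),\\
te_i+\epsilon z_i\quad(i\le4),\qquad e_j+\xi\quad(j>4).
\end{gather*}
As $u$ runs over a basis of $U$, these lift a basis of $M_1/L$. So $M_E$ has flat quotient, and it contains $\epsilon M_1$. Multiplication by $t^2O_1$ carries all the generators into $M_E$, and multiplication by $tv$, for $v\in k^\nu$, does so for $L$ and the second row. Finally, modulo $M_E$,
\[
tv\tilde u\equiv\epsilon\sum_{i\le4}v_i\big(f_i(u)e_i-u_iz_i\big)-[u]\xi\sum_{j>4}v_j\equiv\Big(\sum_{i=1}^\nu v_i\Big)\epsilon\lambda(u).
\]
Thus $M_E$ is stable under $\m_1$ but not under $\alpha$. Its product with $\m_2\otimes E$ gives the required deformation.
\end{proof}

\section{The Necessary Condition}

Until Theorem~\ref{Thm: Necessary}, assume that $\J(X)$ is reduced and that $o$ is the only singularity. Set
\[
A=R\ \text{ if }\tau=1,\qquad A=S=\m:\m\ \text{ if }\tau\ge2 .
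\]
Let $Y\to X$ be the corresponding partial normalization. Fix a maximal ideal $\n$ of $A$, let $p\in Y$ be its point, and put $e=\dim\Rt/\n\Rt$.

We have $1\in\omega\subset A$, so $\omega_1:=\omega\cap\n$ has colength $1$ in $\omega$. Moreover
\[
A\omega_1=\n,\qquad\text{and hence}\qquad \m\omega_1=\m\n .
\]
This is clear for $\tau=1$. For $\tau\ge2$, the module $\omega_1$ has colength $1$ in $\n$. It is not an ideal of $A$, since it strictly contains $\m$, the largest ideal of $A$ inside $\omega$.

Let $\Gamma_i\subset\operatorname{Hilb}^i(Y)\times\operatorname{Quot}^i(\m)$ be the closure of the set of pairs $(\calO_Y(-Z),\m(-Z))$, where $Z$ is an effective divisor of degree $i$ on $X-\{o\}$. A \emph{limit pair} is a point $(I,J)\in\Gamma_i$, with $0\le i\le e$, such that $I$ is trivial away from $p$. Then $\m I\subset J\subset I\cap\m$, and we regard $I$ and $J$ as ideals of $A$. Below, ``general'' refers to the class of an element modulo a fixed high power of $\m$.

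\begin{lm}\label{Lemma: Finite}
A general $x\in\n$ lies in $I$ for only finitely many limit pairs $(I,J)$. The same holds for a general $x\in\omega_1$.
\end{lm}
\begin{proof}
There is one pair with $i=0$. For $i\ge1$ the limit pairs form a proper closed subset of the irreducible $i$-dimensional variety $\Gamma_i$. The condition $x\in I$ has codimension $i-1$ in $\n$, so the first claim follows by counting dimensions. If $\tau=1$, then $\omega_1=\n$. If $\tau\ge2$, then either $I\subset\m$, in which case $I$ misses every $x\in\omega_1-\m$, or else $I\not\subset\omega$. In the latter case $I+\omega_1=\n$, and the same count applies.
\end{proof}

Fix a general $x\in\omega_1$. Then $x\Rt=\n\Rt$, and $x\notin\m$ if $\tau\ge2$. Call a submodule $M$ with $x\in M\subset\omega_1$ \emph{exceptional} if it is a limit of subsheaves whose stalk at $o$ is not contained in $\omega_1$.

\begin{lm}\label{Lemma: Exceptional}
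If $M$ is exceptional, then $J\subset M\subset I$ for some limit pair, with $M=I$ when $\tau=1$. If $M$ is not exceptional, then all nearby subsheaves are cosupported at $o$ and contained in $\omega_1$.
\end{lm}
\begin{proof}
The inclusion $\omega\subset A$ extends to a neighborhood of $o$ on which it is an isomorphism away from $o$. Let $M'$ be near $M$. By semicontinuity, the ideal that $M'$ generates on the normalization has colength at most $e$, and it is trivial at the points over $o$ that do not lie over $p$. If $M'_o\subset\omega_1$, then colength $e$ is already attained over $p$, so $M'$ is cosupported at $o$. Otherwise $M'$ generates $\calO_Y(-Z)$ for a divisor $Z$ on $X-\{o\}$ of degree at most $e$. Then
\[
\m(-Z)=\m M'\subset M'\subset\calO_Y(-Z),
\]
with equality on the right if $\tau=1$. These inclusions pass to the limit.
\end{proof}

Set
\[
F=\omega_1/(\m\n+kx),\qquad W=\text{the image of $\m$ in }F,\qquad w=\dim W .
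\]
If $\tau=1$, then $F=W$ and $w+1$ is the embedding dimension of $R$. If $\tau\ge2$, then $W=\m/\m\n$, so $w$ is the type of $S$ at $p$, and $\dim F=w+\tau-2$. Our goal is to prove that $w=1$.

The preimage $M_U\subset\omega_1$ of any subspace $U\subset F$ is an $R$-submodule, and we call $U$ exceptional if $M_U$ is. By an \emph{interval of length $l$} we mean a set $\{U:U_1\subset U\subset U_2\}$ with $\dim U_2/U_1=l$. Put $\ell=\dim F-w+1$. We claim:
\begin{equation}\label{Eqn: Intervals}
\text{the exceptional $U$ lie in finitely many intervals of length $\le\ell$.}
\end{equation}
For $\tau=1$ there are only finitely many exceptional $U$. For $\tau\ge2$, an exceptional $M$ lies between $J+kx$ and $I\cap\omega$ for one of finitely many pairs. Since $\dim I/J=\tau+1$ and $x\in I-\m$, these two spaces differ in dimension by $\tau-1=\ell$.

\begin{lm}\label{Lemma: Products}
Suppose $M=M_U$ is not exceptional. Then $\m M=\m\n$. Moreover $HM=\m\n$ for every hyperplane $H\subset\m$ with $\m\n\subset H\subset M$.
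\end{lm}
\begin{proof}
The first claim follows by applying Lemma~\ref{Lemma: Trace} to the elements $z\in\omega_1$. If the second fails, choose a $k$-linear functional $\psi$ on $M$ that kills $HM$ but not $\m M$. Write $\m=H\oplus kh_0$, and let $\sigma\colon\m\to k$ be the coefficient of $h_0$. Then $\psi(mu)=\sigma(m)\psi(h_0u)$ for $m\in\m$ and $u\in M$. Define
\[
\varphi\colon M\to\omega/M,\qquad\varphi(u)=\psi(h_0u)\cdot1+\psi(u)h_0 .
\]
Because $\m^2\subset H\subset M$, both $\varphi(mu)$ and $m\varphi(u)$ equal $\sigma(m)\psi(h_0u)h_0$. So $\varphi$ is $R$-linear, and its image is not contained in $\omega_1/M$. It is therefore not tangent to the closed subscheme of subsheaves contained in $\omega_1$. That subscheme contains all points near $M$, which contradicts reducedness.
\end{proof}

\begin{lm}\label{Lemma: Two}
We have $w\ne2$.
\end{lm}
\begin{proof}
Suppose $w=2$. Then $\ell<\dim F$, so a general hyperplane $U\subset F$ is not exceptional. Lemma~\ref{Lemma: Products} gives $HM_U=\m\n$ for $H=M_U\cap\m$.

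If $\tau=1$, this says $H^2=\m^2$, so $\dim\m^2/\m^3\le3$. But $\widehat R$ is Gorenstein of codimension $2$, hence a complete intersection by Serre's theorem. So $\dim\m^2/\m^3\ge6-2$, a contradiction.

Let $\tau\ge2$, and write $H=kh+\m\n$. Then $H\n=\m\n$, and Nakayama's lemma gives $\m\n=h\n$ in $S_p$. Thus $\m_p=hK$ with $1\in K$ and $K\n_p=\n_p$. In particular the elements of $K$ are integral over $S_p$.

We may assume that $h$ lies in only finitely many of the ideals $I$ that occur in limit pairs. Indeed, this set of ideals depends only on $(Y,p)$. Take a general $h_1\in\n$, and apply Remark~\ref{Remark: Move} with $\phi=(h_1-h)/h$ at $p$ and $\phi=0$ at the other points. The new maximal ideal is again a dualizing ideal of colength $\tau+1$ on $Y$. So, over the larger ground field, $X_\eta$ satisfies our standing assumptions with the same $Y$, $p$, $\tau$ and $K$, and with $h+b(h_1-h)$ in place of $h$. This element is general, and Lemma~\ref{Lemma: Finite} applies to it.

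After scaling by a unit of $S_p$, we have $h\in\m$. Since $\omega_1$ generates $\n$, the general element $x$ lies in none of the finitely many $I\subsetneq\n$ that contain $h$. Put $H=kh+\m\n$ and $M=H+kx$, so that $H_p=hS_p$ and $M\cap\m=H$. We claim that $M$ is not exceptional. Suppose $J\subset M\subset I$ with $(I,J)\in\Gamma_i$. The choice of $x$ excludes $i\ge2$, and $\m\not\subset M$ excludes $i=0$. If $i=1$, then $J=H$. But $J\Rt\ne\m\Rt$ by semicontinuity, whereas $H\Rt=\m\Rt$. This proves the claim.

Now Lemma~\ref{Lemma: Products} gives $h(h,x)S_p=h\n_p$. So $S_p$ is planar, hence Gorenstein, contradicting $w=2$.
\end{proof}

\begin{lm}\label{Lemma: Cubic}
If $w\ge3$, then $\m\n^2\subset x\m$.
\end{lm}
\begin{proof}
Suppose not. We construct more exceptional subspaces than \eqref{Eqn: Intervals} allows. The module $\m/x\m$ is supported at $p$, so some functional $\theta$ on $\m$ kills $x\m+\m\n^3$ but not $\m\n^2$. It defines a nonzero trilinear form
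\[
\Phi\colon F\times F\times W\to k,\qquad\Phi(u,v,m)=\theta(uvm).
\]
Let $F_0=\{u:\Phi(u,F,W)=0\}$ and $\mu=\dim F/F_0$. Let $r\le w$ be the dimension of the image of $W$ in the space of symmetric bilinear forms on $F/F_0$. For $u\notin F_0$, the functional $\theta(u\,\cdot)$ is nonzero on $\m\n$.

Let $Z\subset F$ be the cone of those $v$ such that $\Phi(u,v,W)=0$ for some $u\notin F_0$. For such $u$ and $v$, the functional $\theta(u\,\cdot)$ kills $\m M_{kv}$, so $kv$ is exceptional by Lemma~\ref{Lemma: Products}. By \eqref{Eqn: Intervals}, $\dim Z\le\ell$, so $Z$ has codimension at least $w-1\ge2$. On the other hand, $Z$ contains $F_0$ and is the locus where an $r\times\mu$ matrix of linear forms has rank less than $\mu$. The codimension bound for determinantal loci gives
\[
w-1\le\mu\qquad\text{and}\qquad w-1\le r-\mu+1 .
\]
These inequalities force $\mu=2$ and $w=r=3$. So $W$ is identified with the space of all symmetric bilinear forms on the plane $F/F_0$.

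Let $j$ be the dimension of the image of $W$ in $F/F_0$. For $m\in W$ and $m_0\in W\cap F_0$ we have $\Phi(u,m,m_0)=\Phi(u,m_0,m)=0$. So the $(3-j)$-dimensional space $W\cap F_0$ consists of forms whose radical contains a fixed $j$-dimensional subspace. Such forms make up a space of dimension $1$ when $j=1$ and $0$ when $j=2$. Hence $j=0$, and $W\subset F_0$.

For $u,v\notin F_0$, let $H_{u,v}\subset W$ be the kernel of the nonzero functional $\Phi(u,v,\cdot)$, and put $U_{u,v}=H_{u,v}+kv$. Then $\Phi(u,U_{u,v},H_{u,v})=0$, so $U_{u,v}$ is exceptional by the second part of Lemma~\ref{Lemma: Products}. These subspaces form an irreducible family, so they lie in a single interval of length at most $\ell=\dim F-2$. But their sum is $F$, and their intersection is $\bigcap H_{u,v}=0$. This is a contradiction.
\end{proof}

\begin{lm}\label{Lemma: One}
We have $w=1$.
\end{lm}
\begin{proof}
Otherwise $w\ge3$ and $\m\n^2\subset x\m$. We deform $X$ to a curve covered by Lemma~\ref{Lemma: Elliptic}.

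First we find a local ring $(S_1,\q)$ of $S$ with $\q^2=x\q$ and multiplicity $\nu\ge4$. If $\tau\ge2$, take $S_1=S_p$. Indeed $\n^2\subset x(\m:\m)=xS$, and $x^{-1}\n^2\subset\n\Rt$, so $\q^2=x\q$. The type $w$ is then $\nu-1$.

If $\tau=1$, we use the equality $\m^3=x\m^2$, due to Sally \cite{sally}; here is a proof. The ring $R/xR$ is Gorenstein with Hilbert function $(1,w,1)$. So $\m^2=x\m\oplus k\sigma$ for some $\sigma$, and multiplication gives a nondegenerate form on $F$. Given $c\in\m$, choose $u,v\in\m$ with $uc\in x\m$ and $uv\in\sigma+x\m$. Then $\sigma c\in x\m^2$, as required. Now $S=R:\m=k+x^{-1}\m^2$, and we take $S_1=S$, $\q=x^{-1}\m^2$ and $\nu=w+2$.

Pass to completions. Write $S=S_1\times S'$ and $\m=\m^{\circ}\times\m'$, so $\m^\circ$ is a dualizing ideal of $S_1$. The module $B=x^{-1}\q$ is a ring, and $S_1=k+xB$. The $B$-module $\fb=\m^\circ:\q$ contains $\m^\circ$ with colength $1$. Since $\m^\circ:\m^\circ=S_1\ne B$, we have $\fb=B\m^\circ\subset xB$. Also $x\fb\subset\m^\circ$. So there are an ideal $\fc\subset B$ and a nonzero functional $\rho$ on $\fc/x\fc$ with
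\[
\fb=x\fc,\qquad \m^\circ=\{xc:c\in\fc,\ \rho(c)=0\}.
\]
If a fractional ideal $N_1$ of $S_1$ is not free, then $S_1:N_1=\q:N_1$. Dualizing with respect to $\m^\circ$ gives
\begin{equation}\label{Eqn: NotFree}
\m^\circ N_1=\fb N_1 .
\end{equation}

Choose a unit $x_1\in B$ such that $d(x/x_1)$ is nonzero on every branch, and set $y=x+bx_1$. On the geometric generic fiber, $y=0$ consists of $\nu$ distinct smooth points, disjoint from the zeros of $\fc$. Lift $\rho$ to a $\Lambda$-linear functional $\rho_b$ on the free module $\fc[[b]]/y\fc[[b]]$. We take the lift general, so that it is nonzero at each of the $\nu$ points. With $C=B\times S'$, set
\[
\m_b^\circ=\{yc:c\in\fc[[b]],\ \rho_b(c)=0\},\qquad\m_b=\m_b^\circ\times\m'[[b]].
\]
This is admissible, and it is closed under multiplication because $y^2\fc[[b]]\subset\m^\circ_b$.

We check the hypothesis of Lemma~\ref{Lemma: Deform}. Given $M$, write $SM=N_1\times N_2$, so that $\m^\circ N_1\times\m'N_2\subset M\subset N_1\times N_2$. On the second factor use the constant pair $(\m'N_2)[[b]]\subset N_2[[b]]$. On the first factor there are two cases. If $N_1$ is free, scale so that $N_1=S_1$, and use $\m_b^\circ\subset\Lambda+yB[[b]]$. If $N_1$ is not free, use $y(\fc N_1)[[b]]\subset(BN_1)[[b]]$; the smaller module reduces to $\m^\circ N_1$ by \eqref{Eqn: NotFree}.

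Hence $\J(X_\eta)$ is reduced. But after rescaling the coordinates on the $\nu$ new branches, $X_\eta$ has a singularity of the form in Lemma~\ref{Lemma: Elliptic}. This is a contradiction.
\end{proof}

We can now prove the first half of the Main Theorem.

\begin{tm}\label{Thm: Necessary}
If $\J(X)$ is reduced, then every singularity of $X$ is planar or pinched planar.
\end{tm}
\begin{proof}
By Lemma~\ref{Lemma: Local} we may treat one singularity at a time. If $\tau=1$, then Lemma~\ref{Lemma: One} says that $R$ is planar. If $\tau\ge2$, it says that $S$ is Gorenstein at every maximal ideal. The dualizing ideal $\m$ of the semilocal ring $S$ is then principal, say $\m=sS$.

Apply Remark~\ref{Remark: Move} with $\phi=1/s$. The curve $X_\eta$ is obtained from $Y$ by pinching the divisor $s+b=0$, which avoids the points of $Y$ over $o$. Those points are therefore Gorenstein points of a curve with reduced compactified jacobian. They are planar by the case $\tau=1$.
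\end{proof}

\section{The Converse}

\begin{tm}\label{Thm: Converse}
If every singularity of $X$ is planar or pinched planar, then $\J(X)$ is generically smooth. If the non-planar singularities have multiplicity $3$, then $\J(X)$ is reduced and Cohen--Macaulay of dimension $g$.
\end{tm}
\begin{proof}
We first cover $\J(X)$ by Grassmann bundles. Let $Y\to X$ be the blow-up of the non-planar points. Then $Y$ is planar, so $\J(Y)$ is irreducible and its general point is a line bundle. Given $M\in\J(X)$, set $N=\calO_YM$. At a pinched point of multiplicity $n$ we have $sN\subsetneq M\subset N$. If $M=N$ there, enlarge $N$ by length $1$ at a point above it. Then $M/sN$ is a subspace of $N/sN$ of some dimension $r$ with $0<r<n$.

So $\J(X)$ is covered by the images of finitely many bundles over $\J(Y)$ whose fibers are products of Grassmannians. These bundles have dimension $g(Y)+\sum r(n-r)$, while $g=g(Y)+\sum(n-1)$. In particular $\dim\J(X)=g$ when every $n$ is $3$.

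Next we show that $\J(X)$ is smooth at a general member $M$ of each bundle. At a pinched point $S$ is Gorenstein, so we can scale $\omega$ to have $\omega:S=\m$ and $\omega:\m=S$. Then $\omega/\m$ is the kernel of a generator of the $S$-module $(S/\m)^*$. A general $r$-dimensional subspace of $S/\m$ contains a unit and is killed by some generator of $(S/\m)^*$. So $M_o$ is isomorphic to a module $M'$ with $\m\subset M'\subset\omega$ that contains a unit of $S$. Then $\m M'=\m$, and
\[
\Hom_R(M',\omega/M')=\Hom_k(M'/\m,\omega/M').
\]
The right side is the tangent space to the Grassmannian of subspaces of $\omega/\m$, which lies in the Quot scheme. So the Quot scheme is smooth at $M'$. Sheaves with isomorphic stalks differ by a line bundle, so the proof of Lemma~\ref{Lemma: Local} shows that $\J(X)$ is smooth at $M$.

A generically smooth Cohen--Macaulay scheme is reduced. By Lemma~\ref{Lemma: Local}, it remains to find, for each pinched planar triple point, one curve with that singularity whose compactified jacobian is Cohen--Macaulay.

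Multiply $s$ by a unit so that $ds\ne0$ on every branch. The Gorenstein algebra $S/sS$ has length $3$, so it is generated by one element. Hence
\[
\widehat S=k[[s]][y]/(f),\qquad f=y^3+c_1y^2+c_2y+c_3,
\]
with $f$ separable. By Newton's method, changing the $c_i$ to sufficiently high order does not change this $k[[s]]$-algebra. So we may assume that $c_i\in k[s]$ and that $f$ is Eisenstein at $s=1$. Choose $a\ge1$ with $\deg c_i\le ia$. Then $f$ defines an integral curve of genus $3a-2$ in the total space of $\calO_{\bbP^1}(a)$. Let $X$ be obtained by pinching its fiber over $s=0$. This curve has genus $g=3a$ and a triple cover $\pi\colon X\to\bbP^1$, and $1,sy,sy^2$ is a basis of $\pi_*\calO_X$ near $s=0$. It has the given singularity and is planar elsewhere.

Let $\Omega\subset\J(X)$ be the open set where $\pi_*M\cong\calO^3$, or equivalently where $M\otimes\pi^*\calO(-1)$ has no cohomology. The translates of $\Omega$ by line bundles cover $\J(X)$. Indeed, if $h^0=h^1>0$, then twisting by the difference of two general points lowers both numbers. Trivializations of $\pi_*M$ up to scalar form a $\operatorname{PGL}_3$-torsor $G\to\Omega$, so $\dim G=3a+8$.

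The action of $y$ identifies $G$ with the scheme of $3\times3$ matrices $\gamma=\sum_{j=-1}^{a}\gamma_js^j$ such that $\gamma$ has characteristic polynomial $f$ and $s\gamma^2$ is regular at $s=0$. (In any family the characteristic polynomial is $f$, because the family is invertible over the smooth locus of $X$.) By Cayley--Hamilton, $\operatorname{adj}\gamma=\gamma^2+c_1\gamma+c_2$. So the regularity condition is equivalent to the vanishing of the $2\times2$ minors of $\gamma_{-1}$.

These minors alone define the product of an affine space with the cone over $\bbP^2\times\bbP^2$, a Cohen--Macaulay variety of dimension $9a+14$. On it, the $i$-th coefficient of the characteristic polynomial involves only $s^{-1},\dots,s^{ia}$. So $G$ is cut out in this variety by $\sum_{i=1}^3(ia+2)=6a+6$ equations. This number is the codimension of $G$. Hence $G$ is Cohen--Macaulay, and so is $\J(X)$.
\end{proof}

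\begin{proof}[Proof of the Corollary]
A non-planar triple point has embedding dimension $3$, so it is pinched planar exactly when its blow-up is planar. Thus (ii) implies (i) by Theorem~\ref{Thm: Converse}. Conversely, suppose $\J(X)$ is reduced. By Theorem~\ref{Thm: Necessary}, a non-planar singularity is pinched planar of some multiplicity $n\ge3$, so it has embedding dimension $n$ and type $n-1$. Either of the bounds in the last sentence of the Corollary forces $n=3$. So does the condition $\dim\J(X)=g$: the scheme $X^{[1]}$ contains $\bbP(\omega/\m\omega)=\bbP^{n-2}$, whence $\dim X^{[d]}\ge d+n-3$ and $\dim\J(X)\ge g+n-3$.
\end{proof}

\begin{rmk}
The singularities in \cite{kass} are $k[[t^3,t^{3c+4},t^{3c+5}]]$ with $c\ge1$. Their blow-ups $k[[t^3,t^{3c+1},t^{3c+2}]]$ are not planar, so Theorem~\ref{Thm: Necessary} recovers the nonreducedness proved there. The neighboring singularities $k[[t^3,t^5,t^7]]$ and $k[[t^3,t^7,t^{11}]]$ have planar blow-ups, and they give reduced compactified jacobians.
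\end{rmk}

\end{document}
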